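\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}

\title{Gaussian renormalization and laws of the iterated logarithm\\ for local times of super-Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L_t^x$ be the local time of super-Brownian motion in $d=3$. For every finite initial measure, we couple $L$ with the Gaussian field of the same mean and covariance so that the difference is jointly continuous on all of $[0,\infty)\times\R^3$. In space the difference is H\"older of every order below $1/2$, and this threshold is optimal. For the initial measure $\delta_0$ we deduce that almost surely
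\[
\limsup_{x\to0}\frac{\pm\big(L_t^x-(2\pi|x|)^{-1}\big)}{\sqrt{\log(1/|x|)\,\log\log\log(1/|x|)}}=\frac1\pi ,
\]
together with the exact integral test. This solves a problem of Hong (2018). We also find the exact rate of convergence of the renormalized local time in $d=2$. For general initial measures in $d=3$ we obtain an iterated logarithm law for averages over balls, and a necessary and sufficient condition for the renormalized local time to be continuous.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}

Let $X$ be a super-Brownian motion in $\R^d$ on $(\Omega,\cF,\cF_t,P)$, started from a finite measure $\mu\ne0$. Thus $X$ is a continuous measure-valued process, and for $\phi\in C_b^2(\R^d)$,
\[
M_t(\phi)=X_t(\phi)-\mu(\phi)-\int_0^tX_s\big(\tfrac{\Delta}{2}\phi\big)\,ds
\]
is a continuous martingale with quadratic variation $\int_0^tX_s(\phi^2)\,ds$; see Perkins (2002), II.5. We always take $d=2$ or $3$. Let $p_t$ be the Brownian transition density and $q_t=\int_0^tp_s\,ds$, with $p_t=q_t=0$ for $t\le0$. We write $\mu p_t$ and $\mu q_t$ for the convolutions with $\mu$.

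By Lemma 1 of Sugitani (1989), for $\eps>0$ the measure $\int_\eps^tX_s\,ds$ has a density $L_{\eps,t}^x$ which is jointly continuous in $t\ge\eps$ and $x\in\R^d$. Since $X$ dies out, we may include $t=\infty$. The local time is the increasing limit
\[
L_t^x=\lim_{\eps\downarrow0}L^x_{\eps,t}\in[0,\infty],\qquad L_0^x=0 .
\]
It is a density of $\int_0^tX_s\,ds$, and its mean is $\mu q_t(x)$. Sugitani's Theorem 3 gives joint continuity where this mean is continuous, which for $\mu=\delta_0$ covers all $x\neq0$. Barlow, Evans and Perkins (1991) proved a Tanaka formula for $L$, and Merle (2006) found mixed Gaussian limits for its spatial increments away from the support of $\mu$. Later work concerns the boundary of $\{L_\infty>0\}$ (Mytnik and Perkins (2019)) and a stochastic differential equation in $d=1$ (Le Gall and Perkins (2025)).

The behavior of $L$ at the singularities of its mean was studied by Hong (2018). Throughout, put
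\[
\sigma^2=\frac1{2\pi^2},\qquad \psi(x)=\sigma\sqrt{\log(1/|x|)} .
\]

\begin{thmA}[Hong (2018), Theorems 1.2--1.4]
Let $\mu=\delta_0$ and $0<t\le\infty$, and let $x\to0$.
\begin{enumerate}[(a)]
\item In $d=3$, $(L_t^x-(2\pi|x|)^{-1})/\psi(x)$ converges in law, jointly with $X$, to a standard normal variable independent of $X$. Almost surely the numerator is $o(|x|^{-\alpha})$ for every $\alpha>0$.
\item In $d=2$, almost surely $L_t^x-\pi^{-1}\log(1/|x|)$ has a finite limit, for all $t$ simultaneously.
\end{enumerate}
\end{thmA}

Hong asked for the exact almost sure upper and lower envelopes in (a). To our knowledge this question has remained open. We answer it by identifying the singular part of $L$ pathwise, for an arbitrary initial measure.

\subsection{Main results}

In $d=3$ we write
\[
\phi_x(y)=\frac1{2\pi|y-x|}=q_\infty(y-x),\qquad G\mu(x)=\mu(\phi_x),\qquad \Lambda(x)=\int\log^+\frac1{|z-x|}\,\mu(dz).
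\]
The potential $G\mu$ is finite Lebesgue a.e., and $\Lambda(x)<\infty$ whenever $G\mu(x)<\infty$.

\begin{theorem}\label{t1}
Let $d=3$ and let $\mu$ be any finite measure. On an extension of the probability space there are a centered Gaussian field $(\Gamma_t^x:t\ge0,\ \Lambda(x)<\infty)$ with covariance
\begin{equation}\label{cov}
E(\Gamma_t^x\Gamma_{t'}^{x'})=\int_0^\infty\!\!\int q_{t-s}(y-x)\,q_{t'-s}(y-x')\,\mu p_s(y)\,dy\,ds,
\end{equation}
and a continuous process $R$ on $[0,\infty)\times\R^3$, such that for each $t\ge0$ and each $x$ with $\Lambda(x)<\infty$,
\[
L_t^x=\mu q_t(x)+\Gamma_t^x+R_t^x\quad\text{a.s.}
\]
For every $\gamma<1/2$, $R$ is locally $\gamma$-H\"older for the distance $|x-x'|+|t-t'|^{1/2}$.

The threshold $1/2$ is optimal. If $\mu=\delta_0$, $0<t<\infty$ and $\gamma>1/2$, then no Gaussian field $\Gamma'$, on any extension, makes $L_t-\Gamma'$ a.s.\ locally $\gamma$-H\"older on $\R^3\setminus\{0\}$.
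\end{theorem}

Where $G\mu$ is finite, \eqref{cov} is the covariance of $L$ itself. So every discontinuity of $L$, including those at $t=0$, comes from its mean or from the Gaussian field with its covariance. For a point mass the Gaussian field is close to a Brownian motion run on a logarithmic clock.

\begin{theorem}\label{t2}
Let $d=3$ and $\mu=\delta_0$. On an extension of the probability space there is a standard linear Brownian motion $\beta$ such that a.s., for all $0<t\le\infty$,
\begin{equation}\label{bm}
L_t^x-\frac1{2\pi|x|}=\sigma\,\beta\big(\log(1/|x|)\big)+O\big(\sqrt{\log\log(1/|x|)}\big)\quad\text{as }x\to0 .
\end{equation}
No function of $|x|$, random or not, gives an error of smaller order: a.s., for all $0<t\le\infty$,
\begin{equation}\label{bmopt}
\limsup_{x\to0}\frac{L_t^x-L_t^{-x}}{\sqrt{\log\log(1/|x|)}}>0 .
\end{equation}
\end{theorem}

\begin{corollary}\label{c1}
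Let $d=3$ and $\mu=\delta_0$, and let $f$ be positive and nondecreasing. With probability one the following hold for all $0<t\le\infty$ and both choices of sign.
\begin{enumerate}[(a)]
\item $\displaystyle\limsup_{x\to0}\frac{\pm(L_t^x-(2\pi|x|)^{-1})}{\sqrt{\log(1/|x|)\log\log\log(1/|x|)}}=\frac1\pi$.
\item The inequality $\pm(L_t^x-(2\pi|x|)^{-1})>\psi(x)f(\log(1/|x|))$ has solutions $x$ arbitrarily close to $0$ if and only if $\int^\infty u^{-1}f(u)e^{-f(u)^2/2}\,du=\infty$.
\end{enumerate}
\end{corollary}

Part (a) answers Hong's question. The same method gives the exact rate in Theorem A(b).

\begin{theorem}\label{t3}
Let $d=2$ and $\mu=\delta_0$. Put $Y_t^x=L_t^x-\pi^{-1}\log(1/|x|)$ and $Y_t^0=\lim_{x\to0}Y_t^x$. On an extension of the probability space there is a standard planar Brownian motion $\boldsymbol\beta$ such that a.s., for all $0<t\le\infty$ and $\alpha>1/2$,
\begin{equation}\label{bm2}
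Y_t^x-Y_t^0=\sigma\,x\cdot\boldsymbol\beta\big(\log^2(1/|x|)\big)+O\big(|x|\log^{\alpha}(1/|x|)\big)\quad\text{as }x\to0 .
\end{equation}
Consequently
\[
\limsup_{x\to0}\frac{\pm(Y_t^x-Y_t^0)}{|x|\log(1/|x|)\sqrt{\log\log\log(1/|x|)}}=\frac1\pi .
\]
\end{theorem}

\begin{remark}
The proofs turn the martingale measure of $X$ into a white noise, using $L_s^y$ as the clock at each site $y$. A\"id\'ekon, Hu and Shi (2020) used this device for perturbed reflecting Brownian motion, in their representation of the Ray--Knight theorems. Our step is to apply it to $X$ and to compare the clock with its mean. The two differ by only $O(\sqrt{1+\Lambda(y)})$, however singular $\mu$ is. We do not treat the endpoint $\gamma=1/2$ in Theorem \ref{t1}, and we do not claim that the error term in \eqref{bm2} is sharp.
\end{remark}

\subsection{General Initial Conditions}

Let $d=3$. For $0<t\le\infty$ and $\Lambda(x)<\infty$, define the renormalized local time as the limit in probability
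\[
Y_t^x=\lim_{\eps\downarrow0}\Big(L_{\eps,t}^x-\int_\eps^\infty\mu p_s(x)\,ds\Big).
\]
The limit exists by Lemma \ref{lZ} below, and it equals $L_t^x-G\mu(x)$ if $G\mu(x)<\infty$.

\begin{theorem}\label{t4}
Let $x_n\to x_0$ with $\Lambda(x_n)<\infty$, let $0<t\le\infty$, and let $\xi$ be a standard normal variable independent of $X$.
\begin{enumerate}[(a)]
\item If $\Lambda(x_n)\to\infty$, then $\big(X,\,Y_t^{x_n}/(\sigma\sqrt{\Lambda(x_n)})\big)\xrightarrow{d}(X,\xi)$.
\item If $\Lambda(x_n)\to\Lambda(x_0)+a<\infty$ with $a\ge0$, then $(X,Y_t^{x_n})\xrightarrow{d}(X,\,Y_t^{x_0}+\sigma\sqrt a\,\xi)$.
\end{enumerate}
\end{theorem}

Since $\Lambda$ is lower semicontinuous, every sequence $x_n\to x_0$ has a subsequence of one of these types. Part (a) and the case $a=0$ are essentially Theorem 1.6 of Hong (2018), and (a) contains the limit law in Theorem A. The case $a>0$ completes the list.

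After averaging over balls, there is an almost sure dichotomy at every point and for every $\mu$.

\begin{theorem}\label{t5}
Fix $x_0\in\R^3$. Let $\bar Y_t(r)$ be the average of $L_t^x-G\mu(x)$ over $x\in B(x_0,r)$, and let $\Lambda_r=\int\log^+\big(1/\max(r,|z-x_0|)\big)\,\mu(dz)$. Almost surely, for all $0<t\le\infty$:
\begin{enumerate}[(a)]
\item if $\Lambda(x_0)<\infty$, then $\bar Y_t(r)$ has a finite limit as $r\downarrow0$;
\item if $\Lambda(x_0)=\infty$, then $\limsup_{r\downarrow0}\pm\bar Y_t(r)/\sqrt{\Lambda_r\log\log\Lambda_r}=1/\pi$.
\end{enumerate}
\end{theorem}

In $d=2$ the renormalized local time is continuous for $t>0$ whatever $\mu$ is (Hong (2018), Theorem 1.7). We now determine when this holds in $d=3$. Given a compact cube $K$, say that \emph{$Y$ is continuous on $K$} if some continuous process on $(0,\infty]\times K$ agrees a.s.\ with $L_t^x-G\mu(x)$ at each $(t,x)$ with $G\mu(x)<\infty$. For $x\neq x'$ put
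\begin{equation}\label{rho}
\rho(x,x')^2=\sigma^2\int\log\frac{(|z-x|+|z-x'|+|x-x'|)^2}{4\,|z-x|\,|z-x'|}\,\mu(dz),
\end{equation}
and let $\rho(x,x)=0$.

\begin{theorem}\label{t6}
\begin{enumerate}[(a)]
\item $Y$ is continuous on $K$ if and only if the restriction of $\Lambda$ to $K$ is finite and continuous and some probability measure $\mathfrak m$ on $K$ satisfies
\begin{equation}\label{mm}
\lim_{\delta\downarrow0}\ \sup_{x\in K}\int_0^\delta\Big(\log\frac1{\mathfrak m\{x':\rho(x,x')<\eps\}}\Big)^{1/2}d\eps=0 .
\end{equation}
\item $Y$ is continuous on every cube if, for some $\alpha>2$ and all small $r$,
\begin{equation}\label{ball}
\sup_x\mu(B(x,r))\le\frac{C}{\log(1/r)\,(\log\log(1/r))^{\alpha}} .
\end{equation}
\item Some probability measure $\mu$ on $B(0,1)$ satisfies \eqref{ball} with $\alpha=2$ and has $\Lambda$ finite and continuous on $\R^3$, yet a.s., for all $0<t\le\infty$, $L_t^x-G\mu(x)$ is unbounded above and below on $B(0,1)\setminus\operatorname{supp}\mu$.
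\end{enumerate}
\end{theorem}

\noindent\textbf{Convention on Constants.} The letters $c,C$ denote positive constants which may depend on $\mu$, on a time horizon $T$ and on exponents. We write $\|\cdot\|_k$ for the norm of $L^k(P)$.

\medskip
\noindent\textbf{Organization of the paper.} Section 2 constructs the coupling and proves Theorem \ref{t2} and Corollary \ref{c1}, assuming two lemmas. Section 3 proves these lemmas and the optimality claim of Theorem \ref{t1}. Section 4 treats $d=2$, and Section 5 treats general initial conditions.

\section{Proof of the Main Results}

We use two standard facts about a countable centered Gaussian family; see Ledoux and Talagrand (1991), Chapter 3.
\begin{itemize}
\item \emph{Concentration.} If the supremum is a.s.\ finite and the variances are at most $s^2$, then the supremum has finite mean, and it deviates from this mean by more than $u$ with probability at most $2e^{-u^2/2s^2}$.
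\item \emph{The Sudakov--Fernique inequality.} Increasing the variances of all increments does not decrease the expected supremum.
\end{itemize}

\subsection{A white noise built from the local time}

If $f(s,y,\omega)$ is predictable and $E\int_0^\infty X_s(f(s,\cdot)^2)\,ds<\infty$, then $M_t(f)=\int_0^t\!\int f\,dM$, $0\le t\le\infty$, is a continuous $L^2$ martingale with quadratic variation $\int_0^tX_s(f(s,\cdot)^2)\,ds$ (Perkins (2002), II.5). Also $E\,X_s(dy)=\mu p_s(y)\,dy$. Put $w=1+\Lambda$ in $d=3$ and $w=1$ in $d=2$. The following lemma is proved in Section \ref{s31}.

\begin{lemma}\label{lZ}
If $w(x)<\infty$, then $Z_t^x=\int_0^t\!\int q_{t-s}(y-x)M(ds,dy)$ is well defined, and $Z_\eps^x\to0$ in $L^2$ as $\eps\downarrow0$. For $0<\eps<t<\infty$, a.s.,
\begin{equation}\label{rep}
L^x_{\eps,t}=\int_\eps^t\mu p_s(x)\,ds+Z_t^x-Z_\eps^x,\qquad L_t^x=\mu q_t(x)+Z_t^x .
\end{equation}
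For all $k\ge1$ and $T<\infty$ there is $C$, independent of $x$, with $\sup_{t\le T}\|Z_t^x\|_k^2\le Cw(x)$.
\end{lemma}

The field $L$ is predictable, being an increasing limit of continuous adapted fields. Almost surely $L_\infty^y<\infty$ for a.e.\ $y$. For such $y$, the map $s\mapsto L_s^y$ is continuous and nondecreasing on $[0,\infty]$, and it carries $d_sL_s^y$ to Lebesgue measure on $[0,L^y_\infty]$. Moreover $X_s(dy)\,ds=d_sL_s^y\,dy$ as measures. Hence a.s., for all Borel $F\ge0$,
\begin{equation}\label{occ}
\int_0^\infty\!\!\int F(L_s^y,y)\,X_s(dy)\,ds=\int dy\int_0^{L_\infty^y}F(\ell,y)\,d\ell .
\end{equation}
The measure $d_sL_s^y$ does not charge the closed intervals on which $L^y$ is constant. So for $X_s(dy)\,ds$-a.e.\ $(s,y)$,
\begin{equation}\label{inc}
s<u\iff L_s^y<L_u^y\qquad\text{for all }u .
\end{equation}

Let $H=L^2(\R_+\times\R^d)$. Extend the probability space to carry a white noise $W'$ on $\R_+\times\R^d$, independent of $\cF$. For an $\cF$-measurable random $F\in H$, the integral $W'(F)$ is, given $\cF$, centered Gaussian with variance $\|F\|_H^2$. For deterministic Borel functions $f,g$ on $\R_+\times\R^d$, with the convention $g(\infty,y)=0$, put
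\[
V(f,g)=\int_0^\infty\!\!\int\big(f(s,y)-g(L_s^y,y)\big)^2X_s(dy)\,ds+\int dy\int_{L_\infty^y}^\infty g(\ell,y)^2\,d\ell .
\]
If $EV(f,g)<\infty$, define
\[
\cD(f,g)=\int_0^\infty\!\!\int\big(f(s,y)-g(L_s^y,y)\big)M(ds,dy)-\int_0^\infty\!\!\int g(L_\infty^y+\ell,y)\,W'(d\ell,dy).
\]
This is linear in $(f,g)$.

\begin{proposition}\label{pW}
\begin{enumerate}[(i)]
\item $\|\cD(f,g)\|_{2k}^2\le C_k\|V(f,g)\|_k$ for every $k\ge1$.
\item The variables $W(g)=-\cD(0,g)$, $g\in H$, form a white noise. That is, they are centered and jointly Gaussian, with covariance $\langle g,g'\rangle_H$.
\end{enumerate}
In particular, $\cD(f,g)=M_\infty(f)-W(g)$ if $g\in H$ and $EV(f,g)<\infty$.
\end{proposition}

\begin{proof}
For (i), apply the Burkholder--Davis--Gundy inequality to the first integral, and condition on $\cF$ in the second.

For (ii), \eqref{occ} gives $V(0,g)=\|g\|_H^2$. Write $W(g)=N_\infty+N'$, where $N_t=\int_0^t\!\int g(L_s^y,y)\,M(ds,dy)$. Then $[N]_\infty\le\|g\|_H^2$, and given $\cF$ the variable $N'$ is centered Gaussian with variance $\|g\|_H^2-[N]_\infty$. Since $\exp(iN_t+\frac12[N]_t)$ is a bounded martingale,
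\[
Ee^{iW(g)}=e^{-\|g\|_H^2/2}\,E\exp\big(iN_\infty+\tfrac12[N]_\infty\big)=e^{-\|g\|_H^2/2}.
\]
As $W$ is linear, this proves (ii).
\end{proof}

\subsection{Gaussian renormalization in $d=3$ (Theorem \ref{t1})}

\begin{proof}[Proof of Theorem \ref{t1}, except optimality]
Fix $T<\infty$. Let $a(u,y)$ be a Borel function for which $A(y)=\int_0^T|a(u,y)|\,du$ is finite a.e. Define
\begin{gather*}
f_a(s,y)=\int_0^Ta(u,y)1_{\{s<u\}}\,du,\qquad
g_a(\ell,y)=\int_0^Ta(u,y)1_{\{\ell<\mu q_u(y)\}}\,du,\\
\hat g_a(\ell,y)=\int_0^Ta(u,y)1_{\{\ell<L_u^y\}}\,du ,
\end{gather*}
all three being $0$ where $A(y)=\infty$. By \eqref{inc}, $f_a(s,y)=\hat g_a(L_s^y,y)$ for $X_s(dy)\,ds$-a.e.\ $(s,y)$. Also $\hat g_a(\ell,y)=0$ for $\ell\ge L_\infty^y$. Thus \eqref{occ} gives $V(f_a,g_a)=\|\hat g_a-g_a\|_H^2$. Applying Cauchy--Schwarz in $u$ and then integrating in $\ell$, we get
\[
V(f_a,g_a)\le\int dy\,A(y)\int_0^T|a(u,y)|\,\big|L_u^y-\mu q_u(y)\big|\,du .
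\]
Minkowski's inequality and Lemma \ref{lZ} now give the main estimate:
\begin{equation}\label{key}
\|V(f_a,g_a)\|_k\le C\int A(y)^2\,w(y)\,dy .
\end{equation}

For $t\le T$ and $x\in\R^3$ let $a_t^x(u,y)=p_{t-u}(y-x)$, and write $f_t^x,g_t^x$ for the corresponding $f_a,g_a$. Then $f_t^x(s,y)=q_{t-s}(y-x)$. Fix $0<\theta<1/2$ and put $\kappa=\int_0^Tv^{-\theta/2}p_{2v}\,dv$. We claim that for $a=a_t^x-a_{t'}^{x'}$ with $t,t'\le T$,
\begin{equation}\label{Abound}
A(y)\le C\big(|x-x'|+|t-t'|^{1/2}\big)^\theta\big(\kappa(y-x)+\kappa(y-x')\big).
\end{equation}
For $t=t'$ this follows from the bound $|p_v(z)-p_v(z')|\le Cv^{-\theta/2}|z-z'|^\theta(p_{2v}(z)+p_{2v}(z'))$ (Sugitani (1989), (3.44)). For $x=x'$ and $t'=t+h$, put $z=y-x$. Since $p_v\le Cp_{2v}$ and $|\partial_vp_v|\le Cv^{-1}p_{2v}$,
\[
A(y)=\int_0^hp_v(z)\,dv+\int_0^t|p_{v+h}(z)-p_v(z)|\,dv\le C\int_0^T\min(1,h/v)\,p_{2v}(z)\,dv\le Ch^{\theta/2}\kappa(z).
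\]
The triangle inequality gives \eqref{Abound} in general.

The $L^b(\R^3)$ norm of $p_v$ is $Cv^{-\frac32(1-1/b)}$. So $\kappa\in L^b$ for $1\le b<3/(1+\theta)$, a range which contains $2$ and some $b>2$. The function $\Lambda=\mu*\log^+(1/|\cdot|)$ lies in $L^{b}$ for every $1\le b<\infty$. By H\"older's inequality,
\[
\sup_x\int\kappa(y-x)^2w(y)\,dy<\infty .
\]
Taking $t'=0$, so that $a_{t'}^{x'}=0$, we see that $R_t^x=\cD(f_t^x,g_t^x)$ is defined for \emph{all} $t$ and $x$. By \eqref{key}, \eqref{Abound} and Proposition \ref{pW}(i),
\[
\|R_t^x-R_{t'}^{x'}\|_{2k}\le C\big(|x-x'|+|t-t'|^{1/2}\big)^\theta\qquad\text{for all }k\ge1 .
\]
Kolmogorov's criterion gives a version of $R$ with the stated regularity.

For a.e.\ $y$, the map $s\mapsto\mu q_s(y)$ is a continuous increasing bijection from $[0,\infty)$ onto $[0,G\mu(y))$. The function $g_t^x$ vanishes for $\ell\ge G\mu(y)$, and
\begin{equation}\label{chg}
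\ell=\mu q_s(y)\quad\Longrightarrow\quad d\ell=\mu p_s(y)\,ds,\qquad g_t^x(\ell,y)=q_{t-s}(y-x).
\end{equation}
So if $\Lambda(x)<\infty$, then $\|g_t^x\|_H=\|Z_t^x\|_2<\infty$, and $\Gamma_t^x=W(g_t^x)$ has covariance \eqref{cov}. Proposition \ref{pW} gives
\begin{equation}\label{ZGR}
Z_t^x=\Gamma_t^x+R_t^x\quad\text{a.s.},
\end{equation}
and \eqref{rep} finishes the proof.
\end{proof}

\subsection{A Gaussian field independent of time}

For $t>0$ we can replace $\Gamma_t$ by a simpler field. Let $\nu(dy)=G\mu(y)\,dy$, and write $\|\cdot\|_\nu$ for the norm of $L^2(\nu)$. Then $\cW(h)=W\big(h(y)1_{\{\ell<G\mu(y)\}}\big)$ is a white noise on $\R^3$ with intensity $\nu$. Put
\[
\bar\phi_x(y)=\phi_x(y)-\phi_0(y)1_{\{|y|>1\}},\qquad \Phi^x=\cW(\bar\phi_x)\quad\text{if }\Lambda(x)<\infty .
\]
The average of $1/|y-z|$ over the sphere $|y-x|=s$ is $1/\max(s,|z-x|)$. Hence for $F\ge0$,
\begin{equation}\label{newton}
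\int F(|y-x|)\,\nu(dy)=2\int\mu(dz)\int_0^\infty\frac{F(s)\,s^2\,ds}{\max(s,|z-x|)} .
\end{equation}
The next lemma, proved in Section \ref{s32}, shows that $\Phi$ is well defined and has canonical metric $\rho$.

\begin{lemma}\label{lpot}
\begin{enumerate}[(i)]
\item $\|\bar\phi_x\|_\nu^2=\sigma^2\Lambda(x)+b(x)$, where $b$ is finite and continuous on $\R^3$.
\item $\|\phi_x-\phi_{x'}\|_\nu=\rho(x,x')$.
\item With $\omega(x,r)=\int\log(1+r/|z-x|)\,\mu(dz)$ and $h=|x-x'|>0$,
\[
\sigma^2\omega(x,h/2)\le\rho(x,x')^2\le\sigma^2\big(\omega(x,h)+\omega(x',h)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proposition}\label{pS}
There is a continuous process $S$ on $(0,\infty]\times\R^3$ such that $Y_t^x=\Phi^x+S_t^x$ a.s., for each $t$ and each $x$ with $\Lambda(x)<\infty$.
\end{proposition}

\begin{proof}
Let $j^x=g_1^x-\bar\phi_x(y)1_{\{\ell<G\mu(y)\}}$. In the coordinates \eqref{chg}, $j^x$ is the function $q_{1-s}(y-x)-\bar\phi_x(y)$, and Lebesgue measure becomes $\mu p_s(y)\,ds\,dy$.

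The region $s\le1/2$ has finite measure. There $j^x=\phi_0(y)1_{\{|y|>1\}}-\int_{1-s}^\infty p_v(y-x)\,dv$, which is bounded and uniformly Lipschitz in $x$.

For the region $s>1/2$ we have $\int_{1/2}^\infty\mu p_s(y)\,ds\le C$, and $|j^x|\le q_1(y-x)+|\bar\phi_x(y)|$, which is in $L^2(dy)$. The sign of $p_v(y-x)-p_v(y-x')$ does not depend on $v$, so
\begin{equation}\label{sign}
\int_0^\infty|p_v(y-x)-p_v(y-x')|\,dv=|\phi_x(y)-\phi_{x'}(y)|,\qquad\int(\phi_x-\phi_{x'})^2dy=C|x-x'|,
\end{equation}
the second identity by scaling. In particular $|j^x-j^{x'}|\le|\phi_x-\phi_{x'}|$.

Thus $j^x\in H$ for every $x$, and $\|j^x-j^{x'}\|_H^2\le C|x-x'|$ for $|x-x'|\le1$. So $W(j^x)$ has a continuous version. By \eqref{rep} and \eqref{ZGR} we may take
\[
S_1^x=R_1^x+W(j^x)-\int_1^\infty\mu p_s(x)\,ds .
\]
Finally put $S_t^x=S_1^x+L_{1,t}^x$ for $t>1$ and $S_t^x=S_1^x-L_{t,1}^x$ for $t<1$.
\end{proof}

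\subsection{Brownian approximation in $d=3$ (Theorem \ref{t2} and Corollary \ref{c1})}

\begin{proof}[Proof of Theorem \ref{t2}]
Here $\nu(dy)=\phi_0(y)\,dy$. Since $L$ is continuous off the origin, $\Phi$ has a continuous version there, and a.s.
\[
L_t^x-\frac1{2\pi|x|}=\Phi^x+S_t^x\qquad\text{for all }x\ne0,\ 0<t\le\infty .
\]
The process $\beta(u)=\sigma^{-1}\cW(\phi_01_{\{e^{-u}<|y|\le1\}})$ is Gaussian with independent increments, and it has variance $u$ by \eqref{newton}. Its continuous version is a Brownian motion. For $0<|x|\le1$ put
\[
U^x=\Phi^x-\sigma\beta(\log(1/|x|))=\cW(h_x),\qquad h_x=\phi_x-\phi_01_{\{|y|>|x|\}} .
\]
We have $h_{\lambda x}(\lambda y)=\lambda^{-1}h_x(y)$ and $\nu(\lambda A)=\lambda^2\nu(A)$. So the covariance of $U$ is invariant under dilations. The variables $U_n^*=\sup\{|U^x|:e^{-n-1}\le|x|\le e^{-n}\}$ are therefore identically distributed, and they are finite by continuity. By concentration, $P(U_n^*>u)\le Ce^{-cu^2}$. The Borel--Cantelli lemma gives $U_n^*=O(\sqrt{\log n})$ a.s. As $S_t$ is bounded near $0$, this proves \eqref{bm}.

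For \eqref{bmopt}, fix a unit vector $e_1$ and $\lambda\in(0,1)$. Put $x_n=\lambda^ne_1$ and $\xi_n=\Phi^{x_n}-\Phi^{-x_n}$. By Lemma \ref{lpot}(ii), $\|\phi_x-\phi_{-x}\|_\nu^2=\sigma^2\log4$ for all $x\neq0$. These functions tend to $0$ a.e.\ as $x\to0$, and so they tend to $0$ weakly in $L^2(\nu)$. By scaling, we can thus choose $\lambda$ so small that distinct $\xi_n$ have correlation at most $1/2$. Comparison with an i.i.d.\ sequence gives $E\max_{i\le n}\xi_i\ge2c\sqrt{\log n}$. By concentration, $P(\max_{i\le n}\xi_i\ge c\sqrt{\log n})\to1$, and hence $\limsup\xi_n/\sqrt{\log n}\ge c$ a.s. Since $L_t^{x_n}-L_t^{-x_n}=\xi_n+o(1)$, \eqref{bmopt} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
Part (a) follows from \eqref{bm} and the law of the iterated logarithm for $\beta$, because $\sigma\sqrt2=1/\pi$.

For (b), let $I(f)$ denote the integral. Kolmogorov's test (It\^o and McKean (1965), 1.8 and 4.12) states that $\beta(u)>\sqrt u\,f(u)$ for arbitrarily large $u$ with probability $1$ if $I(f)=\infty$, and with probability $0$ otherwise. If $f$ is bounded, then $I(f)=\infty$ and (a) gives the result. So let $f\to\infty$. Replacing $f(u)$ by $\min(f(u),\log u)$ does not affect the convergence of $I(f)$, and by (a) it does not affect the event in question. With $u=\log(1/|x|)$, \eqref{bm} then gives
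\[
\frac{L_t^x-(2\pi|x|)^{-1}}{\psi(x)}=\frac{\beta(u)}{\sqrt u}+o\Big(\frac1{f(u)}\Big),
\]
uniformly in the direction of $x$. The functions $f\pm1/f$ are eventually nondecreasing, and $I(f\pm1/f)$ is finite exactly when $I(f)$ is. Apply Kolmogorov's test, for $\beta$ and $-\beta$, to $f-1/f$ if $I(f)<\infty$ and to $f+1/f$ if $I(f)=\infty$.
\end{proof}

\section{Remaining Proofs in $d=3$ and Moment Estimates}

\subsection{Proof of Lemma \ref{lZ}}\label{s31}

We first show that
\begin{equation}\label{var}
\int q_T(y-x)^2\,\mu q_T(y)\,dy\le Cw(x),\qquad\sup_x\int q_T(y-x)^2\,w(y)\,dy<\infty .
\end{equation}
In $d=2$ both bounds hold because $q_T\in L^b$ for all $1\le b<\infty$. In $d=3$ we have $q_T(y)\le C|y|^{-1}e^{-|y|}$. By \eqref{newton}, the first integral is at most
\[
C\int\mu(dz)\int_0^\infty\frac{e^{-2s}\,ds}{\max(s,|z-x|)}\le Cw(x).
\]
The second bound follows from H\"older's inequality, since $q_T\in L^b$ for $b<3$ and $\Lambda\in L^b$ for $b<\infty$.

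For $t\le T$, the expected quadratic variation of the integral defining $Z_t^x$ is at most $\int q_T(y-x)^2\mu q_t(y)\,dy$. So $Z_t^x$ is well defined and $\|Z_t^x\|_2^2\le Cw(x)$. By dominated convergence, $\|Z_\eps^x\|_2\to0$.

Let $0<\delta<1$ and $F_{t,\delta}(s,y)=\int_0^{(t-s)^+}p_{u+\delta}(y-x)\,du$. For $s<t$ we have $(\partial_s+\frac\Delta2)F_{t,\delta}=-p_\delta(\cdot-x)$. The time-dependent martingale problem (Perkins (2002), Proposition II.5.7) gives
\[
\int_0^tX_s(p_\delta(\cdot-x))\,ds=\int_0^t\mu p_{u+\delta}(x)\,du+M_t(F_{t,\delta}).
\]
Subtract the same identity at time $\eps$, and let $\delta\downarrow0$. The left side tends to $L_{\eps,t}^x$, because $L_{\eps,t}$ is continuous and integrable. Also $F_{t,\delta}(s,y)\to q_{t-s}(y-x)$, with the dominating function $q_{t+1}(y-x)$. By \eqref{var}, $M_t(F_{t,\delta})\to Z_t^x$ in $L^2$, and likewise at time $\eps$. This proves the first identity in \eqref{rep}. Letting $\eps\downarrow0$ gives the second.

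Finally, suppose that the moment bound holds for some $k\ge2$. By the Burkholder--Davis--Gundy and Minkowski inequalities, \eqref{rep} and \eqref{var},
\[
\|Z_t^x\|_{2k}^2\le C\Big\|\int q_T(y-x)^2L_T^y\,dy\Big\|_k\le C\int q_T(y-x)^2\big(\mu q_T(y)+\|Z_T^y\|_k\big)\,dy\le Cw(x).
\]
By induction the bound holds for all powers of $2$, and hence for all $k$. \qed

\subsection{Proof of Lemma \ref{lpot}}\label{s32}

(i) Write $\bar\phi_x=\phi_x1_{B(x,1)}+\chi_x$. By \eqref{newton},
\[
\|\phi_x1_{B(x,1)}\|_\nu^2=\sigma^2\Lambda(x)+\sigma^2\int\min(1,|z-x|^{-1})\,\mu(dz),
\]
and the last integral is continuous in $x$. The function $G\mu$ is the sum of a bounded function and a function in $L^2(dy)$. Also $|\chi_x(y)|\le C(1+|y|)^{-2}$, locally uniformly in $x$. So $\|\chi_x\|_\nu^2$ is finite and continuous, by dominated convergence. The cross term is $-2\int\phi_x1_{B(x,1)}\,\phi_01_{\{|y|>1\}}\,G\mu\,dy$. It is continuous because $\phi_01_{\{|y|>1\}}G\mu\in L^2_{\rm loc}(dy)$ and translation is continuous in $L^2(dy)$.

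(ii) Put $r_1=|z-x|$, $r_2=|z-x'|$, $h=|x-x'|$ and $\Sigma=r_1+r_2+h$. As a function of $z\notin\{x,x'\}$,
\[
\Delta\Sigma=\frac{2(r_1+r_2)}{r_1r_2},\qquad|\nabla\Sigma|^2=\frac{\Sigma\,(r_1+r_2-h)}{r_1r_2},\qquad\text{so}\quad\Delta\log\Sigma=\frac1{r_1r_2}.
\]
This identity is classical in gravitation theory; see Fock (1959). Since $\Delta\log r_i=r_i^{-2}$, the function $u=\log(\Sigma^2/(4r_1r_2))$ satisfies $\Delta u=-(1/r_1-1/r_2)^2$. Its singularities are logarithmic, so the equation holds in distributions on $\R^3$.

The function $v(z)=\int(\phi_x-\phi_{x'})^2\phi_z\,dy$ satisfies $\Delta v=-2(\phi_x-\phi_{x'})^2=\sigma^2\Delta u$. Both $u$ and $v$ vanish at infinity, are continuous off $\{x,x'\}$, and are infinite at $x$ and $x'$. By Liouville's theorem $v=\sigma^2u$. Now integrate against $\mu(dz)$.

(iii) The upper bound follows from $\Sigma\le2(r_i+h)$ for $i=1,2$. For the lower bound, $\Sigma\ge2\max(r_1,r_2)$ and $\Sigma\ge2\min(r_1,r_2)+h$, so $\Sigma^2/(4r_1r_2)\ge1+h/(2r_1)$. \qed

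\subsection{Optimality of the H\"older exponent (Theorem \ref{t1})}

Let $\mu=\delta_0$, let $|x|=3$, and let $K$ be the closed unit ball about $x$. Suppose that $L_t-\Gamma'$ is a.s.\ $\gamma$-H\"older on $K$, with $\Gamma'$ Gaussian and $\gamma>1/2$. With positive probability $X$ never charges the complement of the closed unit ball about $0$ (Iscoe (1988), Theorem 1), and then $L_t=0$ on $K$. So $\Gamma'$ is $\gamma$-H\"older on $K\cap\mathbb Q^3$ with positive probability. A Gaussian measure gives every measurable linear subspace mass $0$ or $1$ (Bogachev (1998), Section 2.5), so this probability is $1$. It follows that $L_t$, and hence $L_t-q_t$, is a.s.\ $\gamma$-H\"older on $K$.

Let $h=|x-x'|$ be small. For $s\in[t/4,t/2]$ and $|y-x|<h/4$ we have $q_{t-s}(y-x)-q_{t-s}(y-x')\ge c/h$ and $p_s(y)\ge c$. So $\|Z_t^x-Z_t^{x'}\|_2^2\ge ch$. On the other hand, Lemma \ref{lZ} gives $\|L_t^y\|_2\le C(1+|y|^{-1})$. By the Burkholder--Davis--Gundy inequality and \eqref{sign},
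\[
\|Z_t^x-Z_t^{x'}\|_4^2\le C\int(\phi_x-\phi_{x'})^2(1+|y|^{-1})\,dy\le Ch ,
\]
where we used $|\phi_x-\phi_{x'}|\le Ch$ on $B(0,1)$. The Paley--Zygmund inequality gives $P(|Z_t^x-Z_t^{x'}|\ge c\sqrt h)\ge c$ for all small $h$. This is impossible if $L_t-q_t$ is a.s.\ $\gamma$-H\"older on $K$. \qed

\section{Rate of Convergence in $d=2$ (Theorem \ref{t3})}

In this section $\phi_x(y)=\pi^{-1}\log(1/|y-x|)$ and $h_x=\phi_x-\phi_0$. By Proposition 2.4 and Theorem 1.3 of Hong (2018), for each $x$, a.s.\ for all $t>0$,
\[
Y_t^x-Y_t^0=M_t(h_x)-X_t(h_x).
\]
Let $m(y)=\pi^{-1}\log^+(1/|y|)$ and $\cW(h)=W(h(y)1_{\{\ell<m(y)\}})$. Define $\boldsymbol\beta$ coordinatewise by
\[
\sigma\boldsymbol\beta(u^2)=\cW\Big(\frac{y}{\pi|y|^2}1_{\{|y|>e^{-u}\}}\Big),\qquad u\ge0 .
\]
The right side is Gaussian with independent increments. Its coordinates are uncorrelated, each with variance $\pi^{-2}\int_{e^{-u}}^1r^{-1}\log(1/r)\,dr=\sigma^2u^2$. So the continuous version of $\boldsymbol\beta$ is a planar Brownian motion.

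Fix $0<\eps<T<\infty$. For $t\in[\eps,T]$ and $0<|x|\le1/e$ we have
\begin{equation}\label{split}
Y_t^x-Y_t^0-\sigma\,x\cdot\boldsymbol\beta(\log^2(1/|x|))=-X_t(h_x)+E_t^x+\cW(\tilde h_x),
\end{equation}
where
\[
E_t^x=M_t(h_x)-\cW(h_x),\qquad\tilde h_x(y)=h_x(y)-\frac{x\cdot y}{\pi|y|^2}1_{\{|y|>|x|\}} .
\]
We bound the three terms in turn. Let $z,z'$ range over $\mathcal A=\{1/e\le|z|\le1\}$, and let $n\geq1$.

(i) We have $|h_x(y)|\le|x|(|y|^{-1}+|y-x|^{-1})$. By Theorem III.3.4 of Perkins (2002), a.s.\ $X_t(B(y,r))\le Cr^2\log^2(1/r)$ for all $t\ge\eps$, all $y$ and all sufficiently small $r$. Summing over dyadic shells shows that $X_t(h_x)=O(|x|)$, uniformly in $t\in[\eps,T]$.

(ii) Let $|x|,|x'|\le1/e$, $\delta=|x-x'|$ and $h=\phi_x-\phi_{x'}$. Then
\[
E_t^x-E_t^{x'}=\big(M_t(h)-M_\eps(h)\big)+\cD\big(h1_{\{s<\eps\}},\,h1_{\{\ell<m\}}\big).
\]
The first term is a martingale on $[\eps,T]$ with total quadratic variation $\int h^2(L_T^y-L_\eps^y)\,dy$. For the second, \eqref{occ} and \eqref{inc} give $V=\int h^2\,|L_\eps^y-m(y)|\,dy$.

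The functions $q_\eps-m$ and $q_T-m$ are bounded (Hong (2018), Appendix C). So by Lemma \ref{lZ}, $\|L_T^y-L_\eps^y\|_k$ and $\|L_\eps^y-m(y)\|_k$ are bounded for $y\neq0$. Also $\int_{|y|<1}h^2dy\le C\delta^2\log(2/\delta)$. On $\{|y|\ge1\}$ we have $m=0$ and $|h|\le C\delta$, and $\int L_T^y\,dy=\int_0^TX_s(1)\,ds$ has all moments. The Burkholder--Davis--Gundy inequality and Proposition \ref{pW}(i) now give
\[
\Big\|\sup_{\eps\le t\le T}|E_t^x-E_t^{x'}|\Big\|_{2k}^2\le C\delta^2\log(2/\delta).
\]
The right side is at most $Cne^{-2n}|z-z'|$ if $x=e^{-n}z$ and $x'=e^{-n}z'$. It is at most $Cne^{-2n}$ if $x=e^{-n}z$ and $x'=0$, in which case $E_t^{x'}=0$.

(iii) We have
\[
\int\tilde h_z^2\,(1+m)\,dy\le C,\qquad\int(\tilde h_z-\tilde h_{z'})^2(1+m)\,dy\le C|z-z'| .
\]
Indeed, for $|y|\ge2$ both $\tilde h_z$ and its gradient in $z$ are $O(|y|^{-2})$, by Taylor's formula. On $\{|y|<2\}$ the term $h_z$ is handled as in (ii), since $\phi_z$ is smooth near the singularity of $m$. The other term of $\tilde h_z$ is bounded, and it changes by $O(|z-z'|)$ outside a shell of area $O(|z-z'|)$.

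Now $\tilde h_{\lambda z}(\lambda y)=\tilde h_z(y)$ and $m(e^{-n}y)\le n(1+m(y))$. So the Gaussian field $\cW(\tilde h_{e^{-n}z})$ satisfies the two moment bounds at the end of (ii).

\medskip
Apply Kolmogorov's criterion on $\mathcal A$ to the $C([\eps,T])$-valued fields in (ii) and (iii). For their continuous versions and all large $k$,
\[
\Big\|\sup_{z\in\mathcal A}\ \sup_{\eps\le t\le T}\big|E_t^{e^{-n}z}+\cW(\tilde h_{e^{-n}z})\big|\Big\|_{2k}\le C_k\,e^{-n}\sqrt n .
\]
By Markov's inequality and Borel--Cantelli, the supremum is a.s.\ $O(e^{-n}n^\alpha)$ for every $\alpha>1/2$. Together with (i), this bounds the left side of \eqref{split} for rational $x$, and so by continuity for all small $x\ne0$. Let $\eps\downarrow0$ and $T\uparrow\infty$ along sequences. The case $t=\infty$ follows because $X$ dies out. This proves \eqref{bm2}.

The last assertion follows from $\limsup_{v\to\infty}|\boldsymbol\beta(v)|/\sqrt{2v\log\log v}=1$, on taking $x$ parallel to $\pm\boldsymbol\beta(\log^2(1/|x|))$. \qed

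\section{General Initial Condition in $d=3$}

\subsection{Proof of Theorem \ref{t4}}

Suppose that $h_n\to0$ weakly in $L^2(\nu)$ and $\|h_n\|_\nu\to s$. For real $\lambda$,
\[
E\big(Fe^{i\lambda\cW(h_n)}\big)\to E(F)\,e^{-\lambda^2s^2/2}.
\]
This is a direct computation when $F=e^{i\cW(h)}$. It extends by density to square integrable functionals of $\cW$, and then by conditioning to all $F\in L^2(P)$. So $\cW(h_n)$ converges in law to $s\xi$, jointly with any fixed random element, and $\xi$ is independent of that element.

Recall that a bounded sequence in $L^2(\nu)$ which converges a.e.\ converges weakly. For (a), take $h_n=\bar\phi_{x_n}/(\sigma\sqrt{\Lambda(x_n)})$. By Lemma \ref{lpot}(i), $s=1$. For (b), take $h_n=\bar\phi_{x_n}-\bar\phi_{x_0}$. Then
\[
\|h_n\|_\nu^2=\|\bar\phi_{x_n}\|_\nu^2-\|\bar\phi_{x_0}\|_\nu^2-2\langle h_n,\bar\phi_{x_0}\rangle_\nu\to\sigma^2a .
\]
In both cases the result follows from Proposition \ref{pS}, since $S_t^{x_n}\to S_t^{x_0}$ a.s. \qed

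\subsection{Proof of Theorem \ref{t5}}

By translation we may assume $x_0=0$. Use the measurable version $\Phi^x=L_1^x-G\mu(x)-S_1^x$, and let $\bar\Phi(r)$ be its average over $B_r=B(0,r)$. Then a.s., for all $t$, $\bar Y_t(r)=\bar\Phi(r)+S_t^0+o(1)$.

The average of $\phi_x(y)$ over $x\in B_r$ is $\phi_0(y)$ for $|y|>r$, and $(3r^2-|y|^2)/(4\pi r^3)$ for $|y|\le r$. By Lemma \ref{lpot}(i), $\|\bar\phi_x\|_\nu$ is locally integrable in $x$, so averaging commutes with $\cW$. Hence for $r<1$,
\[
\bar\Phi(r)=\cW(\phi_01_{\{r<|y|\le1\}})+J(r),\qquad J(r)=\frac{3\,\cW(1_{B_r})}{4\pi r}-\frac{\cW(|y|^21_{B_r})}{4\pi r^3},
\]
where all terms are taken continuous in $r$.

Put $a(s)=\int\min(1,s/|z|)\,\mu(dz)$. This function is bounded and nondecreasing, and $a(2s)\le2a(s)$. By \eqref{newton}, the first term of $\bar\Phi(r)$ is a Brownian motion evaluated at the time
\[
v(r)=\sigma^2\int_r^1a(s)\,\frac{ds}s=\sigma^2\Lambda_r+O(1),
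\]
and $\nu(B_r)\le2r^2a(r)$.

Let $v_n=v(2^{-n})$ and $J_n^*=\sup\{|J(r)|:2^{-n}\le r\le2^{1-n}\}$. Both noise integrals in $J$ are Gaussian martingales in $r$. So Doob's inequality gives $E(J_n^*)^4\le Ca(2^{-n})^2\le C(v_n-v_{n-1})$. Therefore
\[
\sum_{n\ge2}\frac{E(J_n^*)^4}{v_n^2}\le C\sum_{n\ge2}\Big(\frac1{v_{n-1}}-\frac1{v_n}\Big)<\infty .
\]
As $v_n-v_{n-1}$ is bounded, it follows that $J(r)=o(\sqrt{v(r)})$ a.s.

If $\Lambda(0)<\infty$, then $v$ is bounded, so $J(r)\to0$ and the Brownian term converges. If $\Lambda(0)=\infty$, then $v(r)$ increases continuously to $\infty$, and the law of the iterated logarithm gives (b). \qed

\subsection{Proof of Theorem \ref{t6}}

\subsubsection{Proof of Theorem \ref{t6}(a)}

Suppose that $Y$ is continuous on $K$. By Proposition \ref{pS}, some continuous process $\tilde\Phi$ on $K$ is a version of $\Phi$ on the dense set $K\cap\{G\mu<\infty\}$. Being an a.s.\ limit of Gaussian variables, $\tilde\Phi$ is Gaussian, and so it is continuous in $L^2(P)$. Let $x_n$ in this dense set tend to $x\in K$. Then $\bar\phi_{x_n}$ is Cauchy in $L^2(\nu)$ and tends to $\bar\phi_x$ a.e. Hence $\Lambda(x)<\infty$ and $\tilde\Phi^x=\Phi^x$ a.s. By Lemma \ref{lpot}(i), $\Lambda$ is continuous on $K$.

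Now assume only that $\Lambda$ is finite and continuous on $K$. Then $x\mapsto\bar\phi_x$ is continuous from $K$ to $L^2(\nu)$, because a.e.\ convergence and convergence of the norms imply convergence in $L^2(\nu)$. So the metric $\rho$ is continuous, and by compactness it induces the usual topology of $K$. By Proposition \ref{pS}, $Y$ is continuous on $K$ exactly when $\Phi$ has a continuous version on $(K,\rho)$.

The Fernique--Talagrand theorem states that a centered Gaussian process whose index set is compact for its canonical metric has a continuous version if and only if \eqref{mm} holds for some $\mathfrak m$. See Talagrand (1987), or Ledoux and Talagrand (1991), Theorems 11.18 and 12.9. This proves (a). \qed

\subsubsection{Proof of Theorem \ref{t6}(b)}

Suppose first that \eqref{ball} holds with some $\alpha>1$. Then $\Lambda(x)=\int_0^1\mu(B(x,s))\,ds/s$ is bounded. For small $r$ and all $x$,
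\begin{equation}\label{om}
\omega(x,r)=\int_0^\infty\frac{r\,\mu(B(x,s))}{s(s+r)}\,ds\le\int_0^{\sqrt r}\mu(B(x,s))\frac{ds}s+\mu(1)\sqrt r\le C(\log\log(1/r))^{1-\alpha}.
\end{equation}
By Lemma \ref{lpot}, $\rho$ and $\Lambda$ are continuous.

Let $K$ have side $s_0$, and let $N(\eps)$ be the number of $\rho$-balls of radius $\eps$ needed to cover $K$. By Dudley's theorem (Ledoux and Talagrand (1991), Theorem 11.17), $\Phi$ has a continuous version on $K$ if $\int_0^1\sqrt{\log N(\eps)}\,d\eps<\infty$. To estimate $N$, we subdivide $K$ finely only where $\mu$ is concentrated.

Given a small $\eps$, use \eqref{om} to choose $n$ with $\log n\le C\eps^{-2/(\alpha-1)}$ such that $r=2^{-n}s_0$ satisfies $\sup_x\omega(x,r)\le\eps^2$. For a dyadic subcube $Q$ of $K$ with side $s$, put
\[
F(Q)=\int\frac{s}{s+\operatorname{dist}(z,Q)}\,\mu(dz).
\]
Since $\sum_{i\in\mathbb Z^3}(1+|i|)^{-4}<\infty$, Minkowski's inequality gives $\sum_QF(Q)^4\le C$, where the sum runs over any one generation. Starting from $K$, split a cube into eight whenever its side exceeds $r$ and $F(Q)>\eps^2/n$. At most $C(n/\eps^2)^4$ cubes are split in each generation. So we end with at most $Cn^5\eps^{-8}$ cubes covering $K$.

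Let $Q$ be a final cube with side $s$, and let $x\in Q$. For $\tau>0$,
\[
\log(1+s/\tau)-\log(1+r/\tau)=\int_r^s\frac{du}{u+\tau}\le\frac s{s+\tau}\log\frac sr .
\]
Hence $\omega(x,s)\le\omega(x,r)+F(Q)\log(s/r)\le2\eps^2$, because either $s=r$ or $F(Q)\le\eps^2/n$. By concavity $\omega(x,\sqrt3s)\le\sqrt3\,\omega(x,s)$. So by Lemma \ref{lpot}(iii), $Q$ has $\rho$-diameter at most $C\eps$. We conclude that $\log N(\eps)\le C\eps^{-2/(\alpha-1)}$, and Dudley's integral converges when $\alpha>2$. \qed

\subsubsection{Proof of Theorem \ref{t6}(c)}

For $k\ge8$ let $b_k=2^k/k^2$ and $r_k=e^{-b_k}$. Then $b_{k+1}\ge\frac32b_k$ and $r_{k+1}\le r_k/4$. Fix a unit vector $e_1$. For a sequence of bits $\eta=(\eta_k)_{k\ge8}$, put $x(\eta)=\sum_k\eta_kr_ke_1$. If $\eta$ and $\eta'$ first differ at index $k$, then
\[
r_k/2\le|x(\eta)-x(\eta')|\le2r_k .
\]
Let $\mu$ be the law of $x(\eta)$ when the bits are independent and fair.

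If $r_{k+1}/4\le r<r_k/4$, a ball of radius $r$ has mass at most $2^{7-k}$, while $\log(1/r)(\log\log(1/r))^2\le C2^k$. So \eqref{ball} holds with $\alpha=2$. As shown after \eqref{om}, $\Lambda$ and $\rho$ are continuous.

Let $\eta$ and $\eta'$ first differ at $k$. A random sequence first differs from $\eta$ at $j$ with probability $2^{7-j}$. For $j>k$ we have $\log(r_k/r_j)\ge b_j/3$. Lemma \ref{lpot}(iii) therefore gives
\[
\rho(x(\eta),x(\eta'))^2\ge\sigma^2\sum_{j>k}2^{7-j}\log\Big(1+\frac{r_k}{8r_j}\Big)\ge c\sum_{j>k}2^{-j}b_j\ge c\sum_{j\ge k}j^{-2}.
\]

Let $\mathcal T_n$ be the set of sequences which vanish after index $n$. Attach an independent standard normal variable $\xi(\eta_8,\dots,\eta_j)$ to each finite word, and put
\[
\Theta_\eta=\sum_{j=8}^nj^{-1}\xi(\eta_8,\dots,\eta_j),\qquad\eta\in\mathcal T_n .
\]
Then $E(\Theta_\eta-\Theta_{\eta'})^2\le2\sum_{j\ge k}j^{-2}$. Choosing the larger of the two normal variables at each step shows that $E\max\Theta\ge\pi^{-1/2}\sum_{j=8}^nj^{-1}$. By the Sudakov--Fernique inequality, $E\max_{\eta\in\mathcal T_n}\Phi^{x(\eta)}\to\infty$. The variances are bounded, so concentration gives $\sup_n\max_{\eta\in\mathcal T_n}\Phi^{x(\eta)}=\infty$ a.s.

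Let $\mathcal Q$ be a countable dense subset of $B(0,1)\setminus\operatorname{supp}\mu$. Each $x(\eta)$ is a limit of points of $\mathcal Q$, and $\Phi$ is continuous in $L^2(P)$. So $\Phi^{x(\eta)}\le\sup_{\mathcal Q}\Phi$ a.s.\ for each $\eta$. Hence $\sup_{\mathcal Q}\Phi=\infty$ a.s., and by symmetry $\inf_{\mathcal Q}\Phi=-\infty$ a.s. Since $S_t$ is bounded on $B(0,1)$ for every $t$, Proposition \ref{pS} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AHS} E. A\"id\'ekon, Y. Hu and Z. Shi (2020). An infinite-dimensional representation of the Ray--Knight theorems. arXiv:2012.01761.

\bibitem{BEP} M. Barlow, S. Evans and E. Perkins (1991). Collision local times and measure-valued processes. \emph{Canad. J. Math.} 43, 897--938.

\bibitem{Bog} V. Bogachev (1998). \emph{Gaussian Measures}. American Mathematical Society.

\bibitem{Fock} V. Fock (1959). \emph{The Theory of Space, Time and Gravitation}. Pergamon Press.

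\bibitem{Hong} J. Hong (2018). Renormalization of local times of super-Brownian motion. \emph{Electron. J. Probab.} 23, 1--45. Numbering refers to arXiv:1711.06447.

\bibitem{Isc} I. Iscoe (1988). On the supports of measure-valued critical branching Brownian motion. \emph{Ann. Probab.} 16, 200--221.

\bibitem{IM} K. It\^o and H. McKean (1965). \emph{Diffusion Processes and their Sample Paths}. Springer.

\bibitem{LT} M. Ledoux and M. Talagrand (1991). \emph{Probability in Banach Spaces}. Springer.

\bibitem{LGP} J.-F. Le Gall and E. Perkins (2025). A stochastic differential equation for local times of super-Brownian motion. \emph{Ann. Probab.} 53, 355--390.

\bibitem{Mer} M. Merle (2006). Local behaviour of local times of super-Brownian motion. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 491--520.

\bibitem{MP} L. Mytnik and E. Perkins (2019). The dimension of the boundary of super-Brownian motion. \emph{Probab. Theory Related Fields} 174, 821--885.

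\bibitem{Per} E. Perkins (2002). Dawson--Watanabe superprocesses and measure-valued diffusions. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1999)}, Lecture Notes in Math. 1781. Springer.

\bibitem{Sug} S. Sugitani (1989). Some properties for the measure-valued branching diffusion processes. \emph{J. Math. Soc. Japan} 41, 437--462.

\bibitem{Tal} M. Talagrand (1987). Regularity of Gaussian processes. \emph{Acta Math.} 159, 99--149.

\end{thebibliography}
\end{document}
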